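\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\varepsilon}
\def\cD{{\cal D}}
\def\la{\langle}
\def\ra{\rangle}
\begin{document}

\title{Closed Flow Equations for $U_k$, $Z_k$ and Their Non-Local Partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sharp cut-off generates terms in the wilsonian action that are not analytic in the momenta, so that the flow equations for the potential $U_k$ and the kinetic coefficient $Z_k$ do not close. For a single component scalar theory in any dimension $d\ge2$, I show that the momentum scale expansion through second order closes exactly, with no truncation in the field, once one bilocal and two trilocal functions are added. The five coupled equations are derived and shown to form a parabolic system with a locally well posed Cauchy problem. The known equation for $Z_k$ is recovered by setting the three new functions to zero, a condition that the flow does not preserve.
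\end{abstract}

\maketitle

The Wegner-Houghton equation \cite{wegner} is the most direct realization of Wilson's renormalization group \cite{wilson}, the modes being eliminated one sharp momentum shell at a time. Its lowest order, the Local Potential Approximation (LPA), is a single differential equation that retains the whole field dependence of the potential $U_k(\phi)$ \cite{nicol}. The next step has proved much harder. Two different equations for the coefficient $Z_k(\phi)$ of the kinetic term were proposed \cite{bz,bbmz}. Branchina \cite{bran} traced the difference to the projector on the shell and singled out one of them. The same projector also generates terms that are not analytic in the momenta, and in \cite{bbmz,bran} these are discarded on the grounds that the background is smooth.

A systematic way of keeping such terms had been given by Morris \cite{mor1,mor2}. The one-particle irreducible vertices are expanded in homogeneous functions of the momenta, and the $O(p^1)$ and $O(p^2)$ approximations retain those of degree at most one and two. The LPA is the order $O(p^0)$. Beyond it each vertex brings new functions of the momenta, and Morris could close the hierarchy only by truncating in the field. He concluded that the expansion is not a practical technique and left its improvement as an open problem \cite{mor2}. To my knowledge it has remained open.

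I will show that the $O(p^1)$ and $O(p^2)$ hierarchies reduce exactly to finite systems of differential equations. The terms of degree one in all the vertices sum to a function of two field values. Those of degree two sum to a local kinetic term and two functions of three field values, one of which also depends on an angle. The result is the action (\ref{action}) with the flow (\ref{eqU})--(\ref{eqz}). The proof has two parts. I first expand the projected fluctuation determinant for an arbitrary background, and then show that the terms so produced reproduce themselves.

Let us begin by recalling the exact equation. Let $\Gamma_k$ be the one-particle irreducible part of the wilsonian action $S_k$. The two coincide on slowly varying fields, because a tree needs a line of momentum larger than $k$. Trees do enter the fluctuation determinant, where two legs lie on the shell. When they are included the Wegner-Houghton equation becomes \cite{mor1,mor2}
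\be\label{exact}
k\partial_k\Gamma_k=\frac k2\,\frac{\partial}{\partial\kappa}\,{\rm Tr}\ln\big({\cal P}_\kappa H{\cal P}_\kappa\big)\Big|_{\kappa=k}\equiv-v\,k^d{\cal F},
\qquad v=\frac1{(4\pi)^{d/2}\Gamma(d/2)} .
\ee
Here $H=\delta^2\Gamma_k/\delta\phi\,\delta\phi$, the operator ${\cal P}_\kappa$ projects on $|p|>\kappa$, and the trace is taken on its range. Volume factors and field independent terms are dropped. The logarithm is expanded around a constant field $\phi_0$, where $H$ is an inverse propagator $\gamma(|p|)$ with $\gamma(k)>0$. The $\kappa$ derivative then turns one step function into a delta function, which gives Eq.~(2.6) of \cite{mor2}. In the $O(p^2)$ approximation one inserts on the r.h.s.\ the vertices of degree at most two, expands in the external momenta at fixed loop momentum, and discards degrees higher than two. This is the only approximation made in deriving the flow equations.

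Functional identities are meant vertex by vertex, for arbitrary $\phi_0$ and any number $\nu$ of legs. It is convenient to take
\be\label{back}
\phi(x)=\phi_0+\sum_{i=1}^\nu\zeta_i\,e^{i\eps q_i\cdot x},\qquad \sum_iq_i=0,\qquad \zeta_i^2=0,
\ee
with commuting $\zeta_i$ and with no vanishing proper partial sum of the $q_i$. The vertex is the coefficient of $\zeta_1\cdots\zeta_\nu$, and all series in the field terminate. The parameter $\eps$ counts the degree and is set to one at the end. I denote by $\int_x$ the average over space and by $D$ the operator that multiplies $e^{i\eps q\cdot x}$ by $q$, so that $D=-i\partial$ at $\eps=1$. For a function of $\phi_1,\phi_2,\phi_3$ it is understood that $\phi_i=\phi(x_i)$, that $D_i$ acts on $x_i$, and that the points are then set equal to $x$. The loop momentum is $p=rn$ with $|n|=1$, and $\la\cdots\ra$ is the average over $n$. A subscript $r$ denotes $\partial_r$, and
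\be
\cD f=r^{1-d}\partial_r\big(r^{d-1}f\big).
\ee
Derivatives in $r$ are taken at fixed $k$, and $r=k$ afterwards.

We describe $H$ by its Weyl symbol $a(x,p)=\sum_qa_q(p)e^{i\eps q\cdot x}$, where $a_q(p)$ is the matrix element from $p-\eps q/2$ to $p+\eps q/2$. Since $H$ is symmetric, $a$ is even in $p$. We shall need symbols, continuous in $p$, of the form
\be\label{symb}
a=A(\phi(x),r)+\eps a_1+\eps^2a_2+\eps^2\rho ,
\ee
with $A$ smooth and $A(\phi_0,r)=\gamma(r)$. Near $r=k$ the Fourier coefficients of $a_1$ are Lipschitz in $p$, those of $a_2$ are continuous, and those of $\rho$ are uniformly bounded. Away from finitely many lines through the origin, $a_1$ is $C^1$ and $\rho\to0$ locally uniformly as $\eps\to0$. These properties will be verified below. With $L=\ln A$ and $L_{(i)}=L(\phi_i,r)$, I claim that
\begin{align}
{\cal F}={}&\int_x\Big\la\ln a-\frac\eps4\,\cD\big[\ln a\;|n\cdot D|\ln a\big]\Big\ra
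+\frac{\eps^2}8\int_x\cD\Big[L_r\big\la(|n\cdot D|L)^2\big\ra\Big]\nonumber\\
&+\frac{\eps^2}{12\pi}\int_x\cD\Big[\frac1r\,|D_2\wedge D_3|\,L_{(1)}L_{(2)}L_{(3)}\Big]
-\frac{\eps^2}{8d}\int_x\Big(L_r^2D^2L+\cD\big[L_rD^2L\big]\Big)+o(\eps^2),
\label{det}
\end{align}
where $|q\wedge q'|^2=q^2q'^2-(q\cdot q')^2$. The essential feature of Eq.~(\ref{det}) is that at most three points appear in it, whatever the number of legs.

To prove it we write the trace as a sum over closed walks, following Kac \cite{kac}. Let $b=1-u$ be the symbol of $\gamma^{-1/2}H\gamma^{-1/2}$, and $\ell=\ln b$. A term with $m$ factors $u$ corresponds to a walk $s_0=0,s_1,\dots,s_m=0$ in momentum space, with midpoints $\mu_j=(s_{j-1}+s_j)/2$. By (\ref{back}) the points $s_1,\dots,s_m$ are distinct. We have
\be\label{walk}
{\cal F}=\sum_wJ,\qquad \sum_w\equiv-\sum_{m\ge1}\frac1m\sum_{\text{walks of $m$ steps}},\qquad
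J=-\frac{k^{1-d}}{|S^{d-1}|}\,\partial_\kappa\int d^dp\,f(p)\prod_{j=1}^m\theta(|p+\eps s_j|-\kappa),
\ee
where $f(p)=\prod_ju_{s_j-s_{j-1}}(p+\eps\mu_j)$. In the direction $n$ the step functions require $r>R$, with
\be
R=\max_j\Big(-\eps\,n\cdot s_j+\sqrt{\kappa^2-\eps^2s_{j\perp}^2}\Big),\qquad s_\perp^2=s^2-(n\cdot s)^2 .
\ee
Hence $J=k^{1-d}\la R^{d-1}(\partial_\kappa R)f(Rn)\ra$. For almost every $n$ and small $\eps$ the maximum is attained at the point $s_*$ that minimizes $n\cdot s_j$, which I call the lowest point of the walk. With $y=n\cdot s_*$ we then have $R=\kappa-\eps y-\eps^2s_{*\perp}^2/2\kappa+O(\eps^3)$, and Taylor's formula gives
\be\label{J1}
J=\Big\la f+\cD\Big[-\eps yf+\frac{\eps^2}2\Big(y^2f_r-\frac{Q(s_*)}r\,f\Big)\Big]\Big\ra+o(\eps^2),\qquad Q(s)=s^2-d\,(n\cdot s)^2 .
\ee
Here $\rho$ has been dropped from $f$. The expansion may be made under the angular average by dominated convergence, because the remainder after the first order is $O(\eps^2)$ uniformly in $n$.

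We next expand $f$ in the shifts $\eps\mu_j$. Let $f_0$ be the same product with all its factors evaluated at $p$, and let $\partial_{r_j}$ be the radial derivative of the $j$-th factor. In $\la f\ra$ the term linear in the $\mu_j$ is odd in $p$ and vanishes. In the terms that carry an explicit $\eps^2$ we may replace $u$ by its leading part, which depends on $p$ only through $r$. The quadratic term of $\la f\ra$ is then
\be\label{quad}
\frac{\eps^2}{2d}\Big[\sum_{j\ne l}\mu_j\cdot\mu_l\,\partial_{r_j}\partial_{r_l}+\sum_j\mu_j^2\Big(\partial_{r_j}^2+\frac{d-1}r\,\partial_{r_j}\Big)\Big]f_0 .
\ee
Inside the square bracket of Eq.~(\ref{J1}) the coefficient of $\eps^2\partial_{r_j}f_0$ is
\[
-y\,n\cdot\mu_j+\tfrac12y^2=\tfrac12\big(n\cdot(\mu_j-s_*)\big)^2-\tfrac12(n\cdot\mu_j)^2 .
\]
Combining the last piece with (\ref{quad}) we get, up to $o(\eps^2)$,
\be\label{J2}
J=\Big\la f_0-\frac{\eps^2}{4d}\sum_{j\ne l}(\mu_j-\mu_l)^2\partial_{r_j}\partial_{r_l}f_0
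+\cD\Big[-\eps yf_0+\frac{\eps^2}2\sum_j\big(n\cdot(\mu_j-s_*)\big)^2\partial_{r_j}f_0-\frac{\eps^2}{2r}\,Q(s_*)f_0\Big]\Big\ra .
\ee

There are five sums over walks to perform. The first is $\sum_wf_0=\int_x\ell$. In the second the weight is invariant under cyclic permutations of the steps, so that marking the step $j$ cancels the factor $1/m$. The two marked steps are joined by two arbitrary open walks, each of which sums to $1/b=e^{-\ell}$, and $\mu_l-\mu_j$ is half the difference of their total momenta. Therefore
\be\label{s2}
\sum_w\sum_{j\ne l}(\mu_j-\mu_l)^2\partial_{r_j}\partial_{r_l}f_0
=-\frac12\int_xu_r^2\Big[e^{-\ell}D^2e^{-\ell}-(De^{-\ell})^2\Big]=\frac12\int_x\ell_r^2D^2\ell .
\ee

For the other three we use the identity of Spitzer and Baxter \cite{spitzer}, whose proof takes one line. Split any function as $F=F_++F_0+F_-$ according to the sign of $n\cdot q$. The sum $E_+$ over the open walks whose partial sums all have $n\cdot s>0$, the empty walk included, is the unique solution of $E_+=1+(uE_+)_+$. Since $(b\,e^{-\ell_+})_+=(e^{\ell_0+\ell_-})_+=0$, we have $E_+=e^{-\ell_+}$. Likewise $E_-=e^{-\ell_-}$ sums the open walks that end at their lowest point. For almost every $n$ the part $\ell_0$ is proportional to $\zeta_1\cdots\zeta_\nu$. Thus $E_+E_-$ can be replaced by $1/b$ whenever it multiplies a function that vanishes at $\zeta=0$.

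A closed walk with one marked step consists of that step, an arc from its end to the lowest point, and an arc from the lowest point back to its beginning. The arcs sum to $E_-$ and $E_+$, and $\mu_j-s_*$ is half the difference of their momenta. If $D_\pm$ acts on $E_\pm$,
\be\label{s3}
\sum_w\sum_j\big(n\cdot(\mu_j-s_*)\big)^2\partial_{r_j}f_0
=-\frac14\int_xu_r\,\big(n\cdot(D_+-D_-)\big)^2E_+E_-
=\frac14\int_x\ell_r\Big[(|n\cdot D|\ell)^2-(n\cdot D)^2\ell\Big].
\ee

Now let $h$ be a polynomial with $h(0)=0$. We replace $u$ by $tu$, write $1/m=\int_0^1t^{m-1}dt$, and cut the walk at its lowest point. The function $\tilde h=E_-^{-1}h(D)E_-$ contains only negative modes, so its space average vanishes. Using $1/b=1-t\partial_t\ell$ we find
\be\label{cut}
\sum_wh(s_*)f_0=-\int_0^1\frac{dt}t\int_xE_+\,h(D)E_-=\int_0^1dt\int_x\tilde h\,\partial_t\ell .
\ee
For $h(s)=n\cdot s$ we have $\tilde h=\frac12(|n\cdot D|-n\cdot D)\ell$. The part $(n\cdot D\ell)\,\partial_t\ell$ is a total derivative in $x$, because $\ell$ is a function of $t$ and $u(x)$. Hence
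\be\label{s4}
\sum_wyf_0=\frac14\int_x\ell\,|n\cdot D|\,\ell .
\ee
For $h=Q$ we have $\tilde h=Q(D\ell_-)-Q(D)\ell_-$, and $\ell$ is needed only at leading order, where it does not depend on $n$. The second piece averages to zero, since $Q$ is even in $n$ and $\la Q\ra=0$. For the first we need
\be\label{wedge}
\big\la\theta(-n\cdot q)\,\theta(-n\cdot q')\,[\,q\cdot q'-d\,(n\cdot q)(n\cdot q')]\big\ra=-\frac{|q\wedge q'|}{2\pi}.
\ee
To see this, let $\vartheta$ be the angle between $q$ and $q'$ and project $-n$ on their plane. The projection has mean square length $2/d$ and an independent, uniformly distributed polar angle $\psi$. The l.h.s.\ is thus $-|q||q'|\int_{\vartheta-\pi/2}^{\pi/2}\cos(2\psi-\vartheta)\,d\psi/2\pi$, which equals the r.h.s. The kernel (\ref{wedge}) is proportional to the area of the triangle formed by the three momenta in (\ref{cut}), and so is symmetric in them. The integrand is then a total $t$ derivative, and
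\be\label{s5}
\Big\la\sum_wQ(s_*)f_0\Big\ra=-\frac1{6\pi}\int_x|D_2\wedge D_3|\,\ell_{(1)}\ell_{(2)}\ell_{(3)} .
\ee

Inserting (\ref{s2}), (\ref{s3}), (\ref{s4}) and (\ref{s5}) in (\ref{J2}) we obtain Eq.~(\ref{det}) with $b$ in place of $a$. It remains to remove $\gamma$. Let $G=\ln\gamma$ and $I=\int_xLD^2L$. From $b_q(p)=a_q(p)[\gamma(|p+\eps q/2|)\gamma(|p-\eps q/2|)]^{-1/2}$ we get $\ell=\ln a-G+O(\eps^2)$ and
\[
\int_x\la\ell\ra=\int_x\la\ln a\ra-G+\frac{\eps^2}{8d}\,I\,\cD G_r+o(\eps^2).
\]
The replacement $\ell_r=L_r-G_r$ adds $\eps^2G_rI_r/8d$ through (\ref{s2}) and $-\eps^2\cD[G_rI]/8d$ through (\ref{s3}). The three terms containing $I$ cancel, and $-G$ is field independent. This proves Eq.~(\ref{det}).

We can now turn to the flow. Eq.~(\ref{det}) suggests the action
\be\label{action}
\Gamma_k=\int_x\Big[U(\phi)+\frac12z(\phi)(\partial\phi)^2+\frac12|D_2|\,K(\phi_1,\phi_2)+\frac16|D_2\wedge D_3|\,X(\phi_1,\phi_2,\phi_3)+\frac12|D_2||D_3|\,W(\phi_1,\phi_2,\phi_3;c)\Big],
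\ee
where $c$ is the cosine of the angle between the momenta $D_2$ and $D_3$, and the index $k$ on the five functions is omitted. All of them are smooth in the fields. $K$ and $X$ are symmetric. $W$ is symmetric under $\phi_2\leftrightarrow\phi_3$, even in $c$, and $C^1$ on $-1\le c\le1$. Numerical subscripts without parentheses will denote field derivatives, e.g.\ $K_{12}=\partial^2K/\partial\phi_1\partial\phi_2$. A function that does not depend on one of the points gives that point zero momentum. For this reason the three non-local terms depend only on $K_{12}$, $X_{123}$ and $W_{23}$, and I call \emph{inert} any addition to $K,X,W$ that leaves these unchanged. The unit in which $A$ is measured inside $L$ affects only inert and field independent terms.

Let us compute the symbol of (\ref{action}). For a multilocal term with momenta $q_i$ at its points, the two fluctuation legs are attached to the points $i$ and $j$ in all possible ways. If $i=j$ that point is placed at $x$, and the result does not depend on $p$. If $i\ne j$ the kernel is evaluated at
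\be\label{rule}
q_i\to q_i-p-\tfrac12\textstyle\sum_lq_l,\qquad q_j\to q_j+p-\tfrac12\sum_lq_l .
\ee
Exchanging $i$ and $j$ reverses $p$.

The local terms give the operator $D_\mu zD_\mu+U''-z'\partial^2\phi-\frac12z''(\partial\phi)^2$, whose symbol is
\be\label{hz}
U''+zr^2-\tfrac34z'\partial^2\phi-\tfrac14z''(\partial\phi)^2 .
\ee
With $\delta=(D_2-D_1)/2$, the bilocal term gives
\be\label{hK}
\eps|D_2|K_{11}+\tfrac12\big(|p+\eps\delta|+|p-\eps\delta|\big)K_{12}
=rK_{12}+\eps|D_2|K_{11}+\eps^2\frac{\delta_\perp^2}{2r}K_{12}+O(\eps^4).
\ee
The term in $X$ gives
\be\label{hX}
\tfrac12\eps^2|D_2\wedge D_3|X_{11}+\tfrac12\eps\big(|(p+\eps\delta)\wedge D_3|+|(p-\eps\delta)\wedge D_3|\big)X_{12}.
\ee
Its second part equals $\eps|p\wedge D_3|X_{12}$ up to a remainder that is $O(\eps^2)$ uniformly, and $O(\eps^3)$ away from the lines $p\parallel D_3$.

For the term in $W$ there are three cases. Both legs on the same point give $\frac12\eps^2|D_2||D_3|W_{ii}$ with the point $i$ at $x$. Legs on the points $1,2$ give
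\be\label{hW1}
\eps\,r\,|D_3|\,W_{12}(\phi_1,\phi_2,\phi_3;n\cdot\hat D_3)+o(\eps^2),\qquad \hat D=D/|D|,
\ee
and legs on $1,3$ give the same. There is no term of order $\eps^2$ in (\ref{hW1}), because the kernel is even and $C^1$ in the hard momentum and the two orderings shift it in opposite directions. Finally, for legs on the points $2,3$ the kernel is evaluated, up to signs, at $P\pm\eps D_1/2$. Here $P=p+\eps\delta'$ for one ordering and $P=p-\eps\delta'$ for the other, with $\delta'=(D_3-D_2)/2$. The product of the two lengths is $P^2+\eps^2[D_1^2/4-(n\cdot D_1)^2/2]+O(\eps^3)$, and the cosine is $1-\eps^2D_{1\perp}^2/2r^2+O(\eps^3)$. This case therefore gives
\be\label{hW2}
\Big[r^2+\eps^2\Big(\delta'^2+\frac{D_1^2}4-\frac{(n\cdot D_1)^2}2-\frac{D_{1\perp}^2}2\,\partial_c\Big)\Big]W_{23}\Big|_{c=1}+o(\eps^2).
\ee

The sum of these contributions has the form (\ref{symb}) and the regularity required there. Its leading part is
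\be\label{A}
A(\phi,r)=U''+Yr+Zr^2,\qquad Y=K_{12}(\phi,\phi),\qquad Z=z+W_{23}(\phi,\phi,\phi;1).
\ee
Thus it is $Z$, and not $z$, that is the usual $Z_k$, the coefficient of $p^2$ in the two point function at constant field. The first order part is $a_1/A=|D_2|\,B(\phi_1,\phi_2;r,n\cdot\hat D_2)$ with $\phi_1=\phi(x)$, where
\be\label{B}
B(\phi_1,\phi_2;r,c)=\frac1{A(\phi_1,r)}\Big[K_{11}(\phi_1,\phi_2)+r\big(\sqrt{1-c^2}\,X_{13}+2W_{13}\big)_{\phi_3=\phi_1}\Big].
\ee
Of $a_2$ only the angular average enters Eq.~(\ref{det}). It consists of the terms $X_{11}$ and $W_{ii}$ and of a local part. For a symmetric function $F$ we have $(D_2-D_1)^2F=-2F_1\partial^2\phi-2(F_{11}-F_{12})(\partial\phi)^2$. Using this in (\ref{hK}) and (\ref{hW2}), and adding (\ref{hz}), we find that the local part is $-M\partial^2\phi-N(\partial\phi)^2$ with
\begin{align}
M&=\frac34z'+\frac{d-1}{4dk}K_{112}+\frac12W_{223}+V_1,\nonumber\\
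N&=\frac14z''+\frac{d-1}{4dk}(K_{1112}-K_{1122})+\frac12(W_{2223}-W_{2233})+V_{11},\label{MN}\\
V&=\frac{d-2}{4d}\,W_{23}-\frac{d-1}{2d}\,\partial_cW_{23}.\nonumber
\end{align}
Here $c=1$, and the fields are set equal to $\phi$ after the differentiations.

We now insert $\ln a=L+\eps a_1/A+\eps^2(a_2/A-a_1^2/2A^2)+\cdots$ in Eq.~(\ref{det}). The angular averages that remain are $\la B\ra$, the constant $\chi=\la|c|\ra=\Gamma(\frac d2)/[\sqrt\pi\,\Gamma(\frac{d+1}2)]$, and convolutions on the sphere,
\be\label{conv}
(g\circ h)(e\cdot e')=\la g(n\cdot e)\,h(n\cdot e')\ra,\qquad |e|=|e'|=1,
\ee
in which $g$ and $h$ are $B$ or $|c|$. We must check that such a convolution is again an admissible $W$. It is even because $g$ and $h$ are. Both factors are Lipschitz on the sphere and $C^1$ outside a set of measure zero. If $\vartheta$ is the angle between $e$ and $e'$, a rotation of $n$ moves the dependence on $\vartheta$ from one factor to the other, so that one $\vartheta$ derivative can be put on each. By dominated convergence $g\circ h$ is then $C^2$ in $\vartheta$. Being even about $\vartheta=0$ and $\vartheta=\pi$, it is $C^1$ in $\cos\vartheta$ on $[-1,1]$, with a norm bounded by a constant times the product of the Lipschitz norms.

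Every term of Eq.~(\ref{det}) therefore has one of the five structures of Eq.~(\ref{action}), and the hierarchy closes. To write the equations let
\[
k\partial_kF\equiv-v\,k^d\,\dot F,\qquad B_{(ij)}=B(\phi_i,\phi_j;r,c),\qquad \Delta=\sum_i\frac1{A(\phi_i,k)}\frac{\partial^2}{\partial\phi_i^2},
\]
and let a prime denote the total derivative with respect to $\phi$. Symmetrizing the multilocal terms and integrating the local ones by parts, we arrive at
\begin{align}
\dot U&=L,\label{eqU}\\
\dot K&=\la B_{(12)}+B_{(21)}\ra-\frac\chi2\,\cD\big[L_{(1)}L_{(2)}\big],\label{eqK}\\
\dot X&=\Delta X+\frac1{2\pi}\,\cD\Big[\frac1r\,L_{(1)}L_{(2)}L_{(3)}\Big],\label{eqX}\\
\dot W&=\Delta W-B_{(12)}\circ B_{(13)}-\frac12\,\cD\Big[\big(L_{(3)}B_{(12)}+L_{(2)}B_{(13)}\big)\circ|c|\Big]
+\frac14\,\cD\big[L_{(1)r}L_{(2)}L_{(3)}\big]\;|c|\circ|c|,\label{eqW}\\
\dot z&=2\Big(\frac MA\Big)'-\frac{2N}A-\frac1{4d}\Big(2L_rL_r'L'+\cD\big[L_r'L'\big]\Big).\label{eqz}
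\end{align}
Every solution of this system with $A>0$ solves the $O(p^2)$ flow equations of all the vertices at once. The $O(p^1)$ approximation consists of Eqs.~(\ref{eqU}) and (\ref{eqK}) alone, with $z=1$ and $X=W=0$. A local bare action corresponds to $K=X=W=0$ at $k=\Lambda$. In the loop expansion, which is an expansion in $v$, each order of the hierarchy is an integral over $k$ of lower orders. Its solution is then unique, and so it has the form (\ref{action}) to all loops.

The system also makes sense outside the loop expansion. Take as unknowns, in this order,
\be\label{order}
W_{23},\qquad X_{123},\qquad K_{12},\qquad z,\qquad U'' ,
\ee
and differentiate the equations accordingly. They close on these five functions, since $A$, $M$, $N$ and $\partial B/\partial\phi_2$ involve nothing else. Moreover $\partial B/\partial\phi_2$ contains at most first derivatives of them. The equation for each unknown then consists of $\Delta$ acting on that unknown, of terms linear in the second derivatives of unknowns that \emph{precede} it in (\ref{order}), and of terms with at most first derivatives. The system is thus triangular and parabolic in $\tau=\ln(\Lambda/k)$.

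Suppose that at $k=\Lambda$ the functions (\ref{order}) and $\partial_cW_{23}$ are bounded together with all their field derivatives, continuously in $c$, and that $\inf_\phi A>0$. Then there is a unique smooth solution of the same kind on some interval $0\le\tau\le T$. The proof is the usual one, and rests on the Schauder theorem \cite{lsu}. This states that a uniformly parabolic scalar equation with coefficients and source in the H\"older space $C^{\alpha/2,\alpha}$, and datum in $C^{2+\alpha}$, has a unique solution in $C^{1+\alpha/2,2+\alpha}$, bounded by the norms of the source and the datum.

Given five trial functions in the latter space with the prescribed initial values, evaluate on them the coefficients and the lower order terms, and solve the five linear equations one after the other. The variable $c$ is only a parameter, and we use the $C^1$ norm in it. Setting two fields equal is a bounded operation on H\"older spaces, and the convolution is bounded by the estimate after Eq.~(\ref{conv}). For a function that vanishes at $\tau=0$, its $C^{\alpha/2,\alpha}$ norm and that of its gradient are bounded by a positive power of $T$ times its full norm. Hence for small $T$ the map sends a sufficiently large ball into itself and is a contraction. Smoothness of its fixed point follows by differentiating the equations in the order (\ref{order}). Finally $K$, $X$ and $W$ are recovered by integration up to inert terms, and $U$ from Eq.~(\ref{eqU}).

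We are now able to give the complete equation for $Z_k$. We apply $\partial^2/\partial\phi_2\partial\phi_3$ to Eq.~(\ref{eqW}), set the fields equal and $c=1$, and add Eq.~(\ref{eqz}). With $\beta=(\partial B/\partial\phi_2)_{\phi_1=\phi_2=\phi}$ and $(g\circ h)(1)=\la gh\ra$,
\begin{align}
\dot Z={}&2\Big(\frac MA\Big)'-\frac{2N}A+\frac{W_{1123}+2W_{2223}}A-\frac{2W_{223}A'}{A^2}-\la\beta^2\ra-\cD\big[L'\la|c|\,\beta\ra\big]\nonumber\\
&+\frac1{4d}\Big(\cD\big[L_rL'^2-L_r'L'\big]-2L_rL_r'L'\Big).\label{eqZ}
\end{align}
If $K$, $X$ and $W$ are set to zero on the r.h.s., the first line becomes $Z''/A-3Z'A'/2A^2$. In the second line $L'=A'/A$ and $L_r=2Zr/A$, so that $L_rL'^2-L_r'L'=r(4ZA'^2/A^3-2Z'A'/A^2)$. Carrying out the derivative we get
\be\label{old}
\dot Z=\frac{Z''}A-\frac{2Z'A'}{A^2}-\frac{Z'^2k^2}{dA^2}+\frac{ZA'^2}{A^3}+\frac{4ZZ'A'k^2}{dA^3}-\frac{4Z^2A'^2k^2}{dA^4}.
\ee
For $d=4$, where $v=1/16\pi^2$, this is term by term the equation of \cite{bbmz,bran}. That equation is thus correct for the first infinitesimal step away from a local action, but only for that step. Indeed, starting from a constant $Z$, Eq.~(\ref{eqK}) gives
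\be
\dot Y=-\frac\chi2\,\frac{U'''^2\,[(d-1)U''+(d-5)Zk^2]}{kA^3},
\ee
which vanishes for all $\phi$ only in a free theory. Smoothness of the background cannot justify keeping $Zq^2$ while dropping $Y|q|$, since their ratio moves in favour of the latter as $q\to0$. In addition $K$ feeds back into the equations for both $U$ and $Z$.

The perturbative results of Morris and Tighe \cite{mt} provide an independent check. Take $d=4$, so that $\chi=4/3\pi$, and $U=\lambda\phi^4/4!$. At one loop, dropping terms suppressed by powers of $k/\Lambda$, Eq.~(\ref{eqK}) integrates to $K=\frac12v\chi k^3L_{(1)}L_{(2)}$. Its four point vertex is $\lambda^2\sum_{i=2}^4|q_1+q_i|/24\pi^3k$, the first term of their Eq.~(20). At the same order $Y=\frac12v\chi k^3U'''^2/A^2$ and $Z=1+v\lambda^3\phi^4/8k^4+\cdots$. Inserted in Eq.~(\ref{eqU}), these add $(24/\pi)v^2\lambda^3$ and $-3v^2\lambda^3$ to $k\partial_k\lambda$, which are the terms of degree one and two in their Eqs.~(25)--(27).

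As no truncation in the field is needed, the leading anomalous dimension can be obtained for all the multicritical theories together. Let $m\ge2$ and $d=2m/(m-1)$. To first order in the coupling $g$, Eq.~(\ref{eqU}) is solved by $U=g\,e^{-C\partial_\phi^2/2}\phi^{2m}$ with $C=2vk^{d-2}/(d-2)$. At order $g^2$, up to inert terms, $X=0$, $W$ does not depend on $\phi_1$, and $K=\frac12v\chi k^{d-5}U''(\phi_1)U''(\phi_2)$. Eq.~(\ref{eqZ}) reduces to
\be
\dot Z=\frac{Z''}{k^2}+\frac{d-4}d\,\frac{U'''^2}{k^6}+\frac{d-1}{2d}\,v\chi\,k^{d-8}\,U''''^2 .
\ee
Let $\bar Z$ be the average of $Z$ with a gaussian weight of variance $C$. The term $Z''$ cancels in its flow, and the average of the square of the $j$-th derivative of $U$ is $g^2(2m)!^2C^{2m-j}/(2m-j)!$. For $\eta=-k\partial_k\bar Z$ we find
\be\label{eta}
\eta=\frac{v\,g^2\,(2m)!^2}{m\,(2m-3)!}\Big(\frac{2v}{d-2}\Big)^{2m-3}\Big[\,2-m+\chi\,\frac{(m+1)(2m-3)}{4(m-1)}\Big].
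\ee
Eq.~(\ref{old}) alone gives only the term $2-m$. For $m=2$ it therefore predicts $\eta=0$ at two loops, while Eq.~(\ref{eta}) gives $v^2\lambda^2/2\pi$. This is the first term of Eq.~(28) of \cite{mt}, and is $3/\pi$ times the exact value. For $m=3$ the new term raises the bracket from $-1$ to $-1/4$, so that the sign is still wrong at this order of the expansion.

Some comments on related work are needed. The exact equation (\ref{exact}), the expansion scheme and the numbers used as checks are those of \cite{mor1,mor2,mt}. The later study \cite{helias} also works with a finite number of vertices. Bilocal terms were introduced in the Wegner-Houghton equation in \cite{nagy}, as an approximation designed to keep tree contributions. A multilocal expansion in powers of the interaction was developed in \cite{chauve}. In the present case the number of points is fixed by the degree in the momenta, and the interaction is kept to all orders.

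Eq.~(\ref{det}) belongs to the family of Szeg\H o limit theorems. Its term of order $\eps$ is the multidimensional strong Szeg\H o term \cite{kac,widom1}. The next term for convolution operators was found by Roccaforte \cite{rocca}, and the curvature contribution (\ref{s5}) is of that type. General expansions for pseudodifferential operators are due to Widom \cite{widom2}. I have given a direct derivation because an explicit formula was needed, for symbols that are not smooth beyond their leading part. The new result is that this formula, applied to its own output, closes on the action (\ref{action}).

I have not solved the fixed point equations in $d=3$, and the existence statement above is local in $k$. Nor do I claim that the expansion converges: it is known to converge slowly, or to diverge, for some two loop quantities \cite{mt}, and Eq.~(\ref{eta}) shows that its second order can be inaccurate. What has been established is the content of that order. Beyond the LPA, the sharp cut-off flow through second order in the momenta is given, to all orders in the field, by Eqs.~(\ref{eqU})--(\ref{eqz}).

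\end{document}
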